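\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Homc}{\Hom_{\mathrm{c}}}
\newcommand{\Extc}{\Ext_{\mathrm{c}}}
\newcommand{\cont}{2^{\aleph_{0}}}
\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Discrete modules at all heights]{Discrete modules over rings of
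cohomology operations at all heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a periodic, non-rational, Landweber exact theory with countable
coefficients and finite height at each prime. We show that the
$E_{*}E$-comodules are exactly the locally finitely generated
$E^{*}E$-modules if and only if $E_{*}E$ is projective over $E_{*}$. This
applies to integral $K$-theory, to elliptic cohomology and to all the
Johnson--Wilson theories $E(n)$. For elliptic cohomology, and for $E(n)$
with $n\ge2$, we prove more: every module of cardinality less than the
continuum is a comodule, and $\Ext$ of comodules agrees with $\Ext$ over the
abstract ring of operations. Both statements fail for $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}

Clarke, Crossley and Whitehouse proved in \cite[Theorem~3.2]{CCW} that a
module over the ring of degree zero stable operations in $p$-local
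$K$-theory, for $p$ odd, is discrete if and only if its cyclic submodules
are finitely generated over $\Z_{(p)}$. Thus the comodules over the
cooperations can be recognised without using the topology on the operations.
Here we prove the corresponding theorem at every finite chromatic height,
both $p$-locally and integrally, and we show that above height one a much
stronger statement holds.

We work with a periodic, non-rational, Landweber exact theory $E$ having
countable coefficients and finite height at each prime. The coefficient ring
need not be Noetherian. Section~\ref{discrete} collects what we need about
comodules, and identifies them with the discrete $E^{*}E$-modules when
$E_{*}E$ is projective. Section~\ref{dense} contains the main construction,
which produces a finite set of generators for a complete module inside any
dense submodule of index less than $\cont$.

Our first main result is Theorem~\ref{main} in Section~\ref{lfg}: if
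$E_{*}E$ is projective, then an $E^{*}E$-module is discrete if and only if
it is locally finitely generated over $E_{*}$. It is even enough that the
cyclic submodules have cardinality less than $\cont$ and contain no non-zero
divisible subgroup, which strengthens the theorem of \cite{CCW} for its
original ring. Projectivity is also necessary for the comodules to be the
locally finitely generated modules; see Corollary~\ref{iff}.

In Section~\ref{ext} we determine when the condition on cardinality suffices
by itself. By Theorem~\ref{dichotomy} this happens exactly when $E$ is not
of finite type, and so whenever $E$ has height at least two at some prime.
If, in addition, the heights are bounded, then
$\Ext_{E_{*}E}(M,M')\cong\Ext_{E^{*}E}(M,M')$ for all comodules $M$ and
$M'$. In particular, for $n\ge2$ the $E_{2}$-term of the $E(n)$-based Adams
spectral sequence is $\Ext$ over the ring $E(n)^{*}E(n)$ with its topology
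forgotten. An appendix verifies the projectivity hypothesis in the standard
examples.

The closest earlier work is that of Hignett and Whitehouse \cite{HW}, who
extended the theorem of \cite{CCW} to other $p$-local forms of $K$-theory,
including the prime $2$. Both papers depend on explicit bases and on slender
groups; we use neither. The connective and real theories treated in
\cite{HW} lie outside our setting. For coalgebras, the property in question
is known as coreflexivity \cite{HR,Abuhlail}. The comparison of $\Ext$
groups has been studied over a field, by Positselski \cite{Positselski} for
conilpotent coalgebras and by Salch \cite{Salch} for graded coalgebras such
as the dual Steenrod algebra. Our topological inputs are the structure
theory of Hovey and Strickland \cite{HS} and Ravenel's results on the Morava
stabiliser algebras \cite{Ravenel}. The use of a binary tree in
Section~\ref{dense} is borrowed from proofs of the small index property for
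automorphism groups \cite{HHLS}, and Lemma~\ref{repair} is in the spirit of
Gasch\"utz's lemma on lifting generators \cite{Gaschutz}.

\medskip

All modules are graded left modules, all elements are homogeneous, and
$\Hom$ denotes maps of degree zero unless the ring $R$ is shown as a
subscript.

\section{Discrete Modules and Comodules}\label{discrete}

Let $R$ be an evenly graded commutative Landweber exact $MU_{*}$-algebra,
and let $E$ be the associated ring spectrum. We write $\Gamma=E_{*}E$ and
$A=E^{*}E$. For a prime $p$, let $I_{p,0}=0$ and
$I_{p,m}=(p,v_{1},\dots,v_{m-1})\subseteq R$ for $m\ge1$. The \emph{height}
$n(p)$ is the supremum of those $m$ with $I_{p,m}\ne R$. Let
$\Z_{E}=R\cap\Q$.

\begin{defn}
We call $E$ \emph{admissible} if $R$ is countable, contains a unit of some
degree $N>0$, is not a $\Q$-algebra, and has $n(p)<\infty$ for every $p$. We
say that $E$ is \emph{of finite type} if each $R_{d}$ is finitely generated
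over $\Z_{E}$.
\end{defn}

From now on $E$ is admissible.

\begin{remark}\label{infinite}
If $n=n(p)\ge2$, then the ring $(R/I_{p,n-1})_{0}$ is infinite. Indeed it
contains a unit multiple of $v_{n-1}^{N}$, which is neither a unit nor a
zero divisor. Hence a theory of finite type has height at most one at every
prime.
\end{remark}

We recall the following facts about $\Gamma$-comodules from
\cite[Theorems~A, C, 5.1 and~5.2]{HS}. Every comodule is obtained by base
change from an $MU_{*}MU$-comodule. The rational comodules are equivalent to
graded $\Q$-vector spaces, with $R\otimes\Q$ corresponding to $\Q$. If
$n=n(p)\ge1$, the $p$-local comodules are equivalent to
$E(n)_{*}E(n)$-comodules, and each non-zero one has a non-zero primitive.
The primitives in $R/I_{p,m}$ are $\Fp[v_{m}]$ for $0<m<n$, and
$\Fp[v_{n}^{\pm1}]$ for $m=n$.

\begin{lemma}\label{structure}
Let $V$ and $W$ be comodules which are finitely generated over $R$.
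\begin{enumerate}
\item Every subcomodule of $V$ is finitely generated, and $V$ has a
\emph{Landweber filtration}: a finite filtration whose quotients are
suspensions of comodules $R/I_{p,m}$ with $0\le m\le n(p)$.
\item The simple comodules are the suspensions of $R/I_{p,n(p)}$ for
$n(p)\ge1$. There are finitely many isomorphism classes of them at each $p$.
\item $\Hom(V,W)$ is finitely generated over $\Z_{E}$.
\item For $s=0,1$, the $\Fp$-dimension of $\Ext^{s}_{\Gamma}(V,S)$ has a
finite bound independent of $p$ and of the simple comodule $S$ at $p$. If
the heights $n(p)$ are bounded, this holds for each $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero subcomodule of $R$ contains a non-zero integer, and for $m\ge1$ a
non-zero subcomodule of $R/I_{p,m}$ contains a power of $v_{m}$. By downward
induction on $m$, all subcomodules and quotients of $R/I_{p,m}$ have
Landweber filtrations. So the class of comodules with such a filtration is
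closed under subobjects and quotients. Every $MU_{*}MU$-comodule is a
filtered colimit of finitely presented ones, and these have Landweber
filtrations \cite{Landweber}. Thus $V$ is a quotient of a member of the
class. This proves (1), and (2) and (3) follow from the list of primitives.

For (4), part (1) and the short exact sequences given by multiplication by
$p,v_{1},v_{2},\dots$ reduce us to the case where $V$ is a suspension of
$R$. Then $\Ext^{s}_{\Gamma}(V,S)$ is a homogeneous component of the
cohomology $H^{s}(S(n))$ of the Morava stabiliser algebra, graded modulo
$2(p^{n}-1)$, where $n=n(p)$. We use the following results from
\cite[\S\S6.2--6.3]{Ravenel}. Each $H^{s}(S(n))$ is finite. A basis of
$H^{1}(S(n))$ consists of $\zeta_{n}$, of $\rho_{n}$ if $p=2$, and of
classes $h_{1,j}$ in distinct degrees if $n>1$. Finally, for $p>n+1$ the May
spectral sequences bound $H^{*}(S(n))$ by the cohomology of a Lie algebra of
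dimension $n^{2}$, so its total dimension is at most $2^{n^{2}}$.
\end{proof}

Every comodule is an $A$-module through the Kronecker pairing: if the
coaction, written on the right, sends $x$ to $\sum x_{i}\otimes\gamma_{i}$,
then $ax=\sum\langle a,\gamma_{i}\rangle x_{i}$.

\emph{We assume, unless the contrary is stated, that $\Gamma$ is a
projective $R$-module.} The universal coefficient theorem
\cite[III.13]{Adams} then gives $A=\Hom_{R}(\Gamma,R)$. Choose generators
$\gamma_{1},\gamma_{2},\dots$ of $\Gamma$ and elements $e_{i}\in A$ such
that each $\gamma\in\Gamma$ is the finite sum
$\sum\langle e_{i},\gamma\rangle\gamma_{i}$. Let $A_{k}$ be the left ideal
annihilating $\gamma_{1},\dots,\gamma_{k}$ in the comodule $\Gamma$. These
ideals define the topology of pointwise convergence on $\Gamma$, so
$A=\varprojlim A/A_{k}$. Each $A/A_{k}$ is torsion-free, since it embeds in
a sum of suspensions of $\Gamma$.

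\begin{defn}
An $A$-module is \emph{discrete} if each of its elements is annihilated by
some $A_{k}$. We write $\D$ for the full subcategory of discrete modules.
\end{defn}

If $x$ lies in a discrete module, then $e_{i}x=0$ for large $i$, and
$ax=\sum\langle a,\gamma_{i}\rangle e_{i}x$. Thus $Ax$ is finitely generated
over $R$, and for discrete modules finite generation over $A$ and over $R$
mean the same thing. The formula $x\mapsto\sum e_{i}x\otimes\gamma_{i}$
defines a coaction, and gives the standard isomorphism between $\D$ and the
category of comodules \cite[\S\S19--20]{BW}. We identify the two categories.

\section{Dense Submodules of Small Index}\label{dense}

\begin{defn}
A \emph{complete module} is an $A$-module $\Lambda$ with a filtration by
submodules $\Lambda=\Lambda_{0}\supseteq\Lambda_{1}\supseteq\cdots$ such
that each $\Lambda/\Lambda_{k}$ is discrete and finitely generated, and
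$\Lambda=\varprojlim\Lambda/\Lambda_{k}$ in each degree. A submodule is
\emph{open} if it contains some $\Lambda_{k}$. A submodule $I$ has
\emph{small index} if $|\Lambda/I|<\cont$.
\end{defn}

The closure of a submodule $I$ is $\bigcap_{k}(I+\Lambda_{k})$. Closed
submodules of complete modules are complete, by Lemma~\ref{structure}(1),
and so are the quotients by them. A finitely generated free $A$-module $F$
is complete, and every homomorphism from $F$ to a complete module is
continuous.

\begin{lemma}\label{closure}
A submodule $I$ of small index in a complete module has open closure.
\end{lemma}

\begin{proof}
Otherwise the chain $I+\Lambda_{k}$ does not stabilise, so there are
$k_{1}<k_{2}<\cdots$ and $y_{i}\in\Lambda_{k_{i}}$ with
$y_{i}\notin I+\Lambda_{k_{i}+1}$. Using periodicity and passing to a
subsequence, we may take all the $y_{i}$ in one degree. The sums
$\sum_{i\in J}y_{i}$, for $J\subseteq\mathbb{N}$, are then distinct
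modulo $I$.
\end{proof}

Write $\Homc(\Lambda,-)$ for the functor of continuous homomorphisms on
$\D$, and $\Extc^{s}(\Lambda,-)$ for its right derived functors. If
$\Lambda'\subseteq\Lambda$ is closed and $Q$ is injective in $\D$, then
\begin{equation}\label{homexact}
0\to\Homc(\Lambda/\Lambda',Q)\to\Homc(\Lambda,Q)\to\Homc(\Lambda',Q)\to0
\end{equation}
is exact, because $\Lambda'/(\Lambda'\cap\Lambda_{k})$ embeds in
$\Lambda/\Lambda_{k}$. So there are long exact sequences in the first
variable. For $S$ simple at $p$, put
$t_{S}(\Lambda)=\dim_{\Fp}\Homc(\Lambda,S)$. Then
\begin{equation}\label{top}
t_{S}(\Lambda')\le t_{S}(\Lambda)+\dim\Extc^{1}(\Lambda/\Lambda',S).
\end{equation}

Let $P$ be the free $A$-module with one generator in each degree
$0,1,\dots,N-1$. By periodicity, $\mu_{p}=t_{S}(P)$ depends only on the
prime $p$ of $S$, and $1\le\mu_{p}\le\infty$. We call $\Lambda$
\emph{moderate} if there is an integer $c\ge1$ such that
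$t_{S}(\Lambda)\le c\mu_{p}$ for all $p$ and all simple $S$ at $p$. Finitely
generated free modules are moderate. By \eqref{top} and
Lemma~\ref{structure}(4), so are their open submodules.

The aim of the rest of this section is the following result.

\begin{thm}\label{generation}
Suppose that $E$ is not of finite type, and let $\Lambda$ be a moderate
complete module. Then $\Lambda$ has no proper dense submodule of small
index, and there is an open surjection onto $\Lambda$ from a finitely
generated free module.
\end{thm}

Fix $E$, $\Lambda$ and $c$ as above, and put $G=P^{c+1}$. We need three
lemmas. The first is the only place where the hypothesis on $E$ is used
directly.

\begin{lemma}\label{room}
Let $W$ be a finitely generated discrete module and $G'\subseteq G$ an open
submodule. There is a map $w:G\to W$ such that $W/w(G')$ has finite length.
Moreover, for each integer $m$ there are only finitely many primes with
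$\mu_{p}<m$.
\end{lemma}

\begin{proof}
We claim that, for every open $P'\subseteq P$,
\begin{enumerate}
\item[(i)] there is $w:P\to W$ such that $W/w(P')$ is a torsion group;
\item[(ii)] if $W$ is torsion, there is $w:P\to W$ such that $W/w(P')$ has
finite length.
\end{enumerate}
Each statement passes from $W_{1}$ and $W/W_{1}$ to $W$. For let $w:P\to W$
lift a solution for $W/W_{1}$, let $P''=P'\cap\ker w$, and let
$w_{1}:P\to W_{1}$ be a solution for the open submodule $P''$. Then
$(w+w_{1})(P')$ contains $w_{1}(P'')$ and has the same image as $w(P')$ in
$W/W_{1}$. So we may assume that $W$ is a suspension of some $R/I_{p,m}$.

For (i) only $m=0$ matters, and it suffices to find $w$ with $w(P')\ne0$. If
there were none, then $\bigoplus_{0\le d<N}W_{d}=\Hom(P,W)$ would equal
$\Hom(P/P',W)$, which is finitely generated over $\Z_{E}$. So $E$ would be
of finite type.

For (ii) we may assume $1\le m<n=n(p)$. Let $\overline{W}=W/I_{p,n-1}W$. The
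group $\Hom(P,\overline{W})$ is infinite by Remark~\ref{infinite}, whereas
$\Hom(P/P',\overline{W})$ is finite. Hence there is $w:P\to W$ with
$w(P')\not\subseteq I_{p,n-1}W$. The annihilator in $R$ of $W/w(P')$ then
contains $p$ and is not contained in $I_{p,n-1}$, so all the quotients in a
Landweber filtration of $W/w(P')$ are simple.

For the first assertion of the lemma, apply (i) on one summand $P$ of $G$,
and then apply (ii), on a second summand, to the resulting cokernel. For the
second, apply (i) to $R^{m}$. This gives a map $P\to(R/I_{p,n(p)})^{m}$
which is onto for all but finitely many $p$, and $\mu_{p}\ge m$ for such
$p$.
\end{proof}

The next lemma makes the closure of an image open by a small perturbation.

\begin{lemma}\label{opening}
Let $H$ be finitely generated and free, and let $d:H\oplus G\to\Lambda$ be
such that $d(H)$ is dense. Let $X\subseteq H\oplus G$ and
$L\subseteq\Lambda$ be open submodules. There is $h:H\oplus G\to L$,
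vanishing on $H$, such that $(d+h)(X)$ has open closure.
\end{lemma}

\begin{proof}
Let $f=d|_{H}$. By density there is $g:G\to H$ with $fg\equiv d|_{G}$ modulo
$L$. The submodules $Y=f^{-1}(L)$ and $H'=X\cap Y$ are open in $H$, and
$G'=X\cap g^{-1}(H')$ is open in $G$. By Lemma~\ref{room} there is
$w:G\to Y$ such that $Y'=H'+w(G')$ has finite colength in $Y$.

Define $h$ on $G$ to be $f(g+w)-d|_{G}$. It takes values in $L$, and
$(d+h)(X)$ contains $f(Y')$. As $f(Y)$ is dense in $L$, the module
$L/(f(Y')+\Lambda_{k})$ is a quotient of $Y/Y'$ whenever
$\Lambda_{k}\subseteq L$. So its length is bounded, the chain
$f(Y')+\Lambda_{k}$ stabilises, and the closure of $f(Y')$ is open.
\end{proof}

A perturbation may destroy density properties arranged earlier. We now show
that finitely many of them can be restored at once.

\begin{lemma}\label{repair}
Let $F=H\oplus G_{1}\oplus G_{2}$, where $H$ is finitely generated and free
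and $G_{1},G_{2}$ are copies of $G$. For $1\le j\le m$, let
$X_{j}\subseteq F$ be a submodule meeting $G_{1}$ and $G_{2}$ in open
submodules, and let $U_{j}\subseteq\Lambda$ be an open submodule. Every
sufficiently small open submodule $L\subseteq\bigcap U_{j}$ has the
following property. Whenever maps $d_{j}:F\to\Lambda$ satisfy
$$
d_{j}(X_{j})+L=U_{j}\qquad(1\le j\le m),
$$
there is $h:F\to L$, vanishing on $H$, such that $(d_{j}+h)(X_{j})$ has
closure $U_{j}$ for every $j$.
\end{lemma}

\begin{proof}
Let $G_{2}'=G_{2}\cap\bigcap X_{j}$. By \eqref{top} and
Lemma~\ref{structure}(4) there is an integer $b$ such that, for all $j$ and
all simple $S$,
$$
t_{S}(U_{j})\le c\mu_{p}+b,\qquad t_{S}(G_{2}/G_{2}')\le b.
$$
Call $p$ \emph{bad} if $\mu_{p}\le2b+m$. There are finitely many bad primes,
by Lemma~\ref{room}, and so finitely many continuous maps from the $U_{j}$
to simple modules at bad primes. We require $L$ to lie in all their kernels.

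It suffices, given an open $L'\subseteq L$, to find $h:F\to L$ vanishing on
$H$ with
\begin{equation}\label{onestep}
(d_{j}+h)(X_{j})+L'=U_{j}\qquad(1\le j\le m).
\end{equation}
For we can then repeat the process with $L'$ in place of $L$, continue along
a cofinal sequence of open submodules, and sum the resulting maps. Now
\eqref{onestep} says that no non-zero map $\phi:U_{j}/L'\to S$ to a simple
module vanishes on $(d_{j}+h)(X_{j})$. If $\phi(L)=0$, this holds for every
$h$ by hypothesis. We choose the restrictions $h_{i}=h|_{G_{i}}$ to deal
with the maps $\phi$ such that $\phi(L)\ne0$.

Let $G_{1}'$ be the intersection of $G_{1}$ with all the $X_{j}$ and all the
$d_{j}^{-1}(L')$. By Lemma~\ref{room}, choose $h_{1}:G_{1}\to L$ such that
$L/(L'+h_{1}(G_{1}'))$ has finite length. Let $\mathcal{S}$ be the finite
set of isomorphism classes of its simple quotients. If $S\notin\mathcal{S}$
and $\phi(L)\ne0$, then $\phi$ is non-zero on $h_{1}(G_{1}')$, and hence on
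$(d_{j}+h)(G_{1}')$.

Now fix $S\in\mathcal{S}$, at the prime $p$, and consider the finitely many
pairs $(j,\phi)$ with $\phi:U_{j}/L'\to S$ and $\phi(L)\ne0$. If there are
any, $p$ is not bad. Composition with $\phi$ maps $\Hom(G_{2},L)$ onto
$\Hom(G_{2},S)$. So the set of $h_{2}\in\Hom(G_{2},L)$ for which $\phi$
vanishes on $(d_{j}+h_{2})(G_{2}')$ is either empty or a coset of a subgroup
of index at least $p^{(c+1)\mu_{p}-b}$. This index exceeds the number of
pairs. That is clear if $\mu_{p}=\infty$, and otherwise the number of pairs
is at most
$$
m\,p^{c\mu_{p}+b}<p^{c\mu_{p}+b+m}<p^{(c+1)\mu_{p}-b}.
$$
If a group is covered by $\ell$ cosets of subgroups, then one of the
subgroups has index at most $\ell$ \cite{Neumann}. So some $h_{2}$ avoids
all our cosets.

The conditions just imposed involve only the composite of $h_{2}$ with the
projection to the largest quotient of $L/L'$ which is a sum of copies of
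$S$. Since $L/L'$ maps onto the direct sum of these quotients over
$S\in\mathcal{S}$, and $G_{2}$ is free, one $h_{2}$ can be chosen to serve
for all $S\in\mathcal{S}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generation}]
We first find a map with dense image. Take $L$ as in Lemma~\ref{repair} for
$m=1$, $X_{1}=F$ and $U_{1}=\Lambda$; the proof shows that this choice does
not depend on $H$. Choose $H\to\Lambda$ mapping onto $\Lambda/L$, extend it
by zero, and apply the lemma. We obtain a map $f$ with dense image from
$B=H\oplus G_{1}\oplus G_{2}$ to $\Lambda$.

Let $F=B\oplus G_{3}\oplus G_{4}\oplus G_{5}$, with each $G_{i}$ a copy of
$G$, and let $F_{k}$ be its filtration. A \emph{requirement} is a pair
$(X,U)$ in which $X$ is $B$ or some $F_{k}$, and $U$ is open in $\Lambda$. A
map $d:F\to\Lambda$ \emph{meets} it if $d(X)$ has closure $U$. Note that if
$d$ meets $(X,U)$ and $h$ takes values in an open $L\subseteq U$, then
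$(d+h)(X)+L=U$.

Let $I\subseteq\Lambda$ be dense and of small index. We build a binary tree
in stages. At each stage, each leaf $\sigma$ carries a map
$a_{\sigma}:F\to\Lambda$. Each pair of distinct leaves carries a map
$b_{\sigma\tau}=-b_{\tau\sigma}:F\to I$ and a finite list of requirements,
including $(B,\Lambda)$, all of which are met by
$$
d_{\sigma\tau}=a_{\sigma}-a_{\tau}+b_{\sigma\tau}.
$$
We start with a single leaf carrying the zero map, and use two kinds of
move. In each, $L$ denotes an open submodule small enough for the stated
applications of Lemma~\ref{repair}. It can be chosen in advance, because the
condition on $L$ does not involve the maps $d_{j}$. In the $l$th move we
also take $L\subseteq\Lambda_{l}$.

\emph{Splitting a leaf $\sigma$.} Replace $\sigma$ by two leaves $\sigma0$
and $\sigma1$, each inheriting all the data of $\sigma$. Give the new pair
the single requirement $(B,\Lambda)$. Since $I$ is dense, we can choose
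$b_{\sigma0,\sigma1}:F\to I$ agreeing with $f$ modulo $L$ on $B$. Now alter
$a_{\sigma0}$ twice by maps into $L$. First use Lemma~\ref{repair} on
$G_{1}\oplus G_{2}$, so that every $d_{\sigma0,\tau}$ meets $(B,\Lambda)$.
Then use it on $G_{4}\oplus G_{5}$ to restore the other requirements on
these maps. The second alteration vanishes on $B$.

\emph{Adding a requirement for $\sigma$, $\tau$ and $k$.} By
Lemma~\ref{opening}, alter $a_{\sigma}$ on $G_{3}$ by a map into $L$, so
that $d_{\sigma\tau}(F_{k}\cap(B\oplus G_{3}))$ has open closure. This does
not affect the requirements $(B,\Lambda)$. Restore the others, for all pairs
involving $\sigma$, by using Lemma~\ref{repair} on $G_{4}\oplus G_{5}$. The
restriction to $B\oplus G_{3}$ is unchanged, so the closure $U$ of
$d_{\sigma\tau}(F_{k})$ is open. Add $(F_{k},U)$ to the list for this pair.

In round $k$, for $k=1,2,\dots$, we split every leaf, and then add a
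requirement with index $k$ for every pair of leaves. Along each infinite
branch $s$ the maps $a_{\sigma}$ converge to a map $a_{s}$. For distinct
branches $s$ and $t$, the maps $b_{\sigma\tau}$ have a constant value
$b_{st}$ once the branches have separated. The limit
$d_{st}=a_{s}-a_{t}+b_{st}$ agrees modulo $\Lambda_{l}$ with its
approximation after the $l$th move. So for each requirement $(X,U)$ imposed
along the way, $d_{st}(X)+\Lambda_{l}=U$ for all large $l$; that is,
$d_{st}$ meets it.

There are $\cont$ branches and fewer maps $F\to\Lambda/I$. Hence, for some
$s\ne t$, the map $d=d_{st}$ takes values in $I$. The closure $U_{k}$ of
$d(F_{k})$ is open for all large $k$, and so for all $k$, and
$U_{0}=\Lambda$. By continuity the $U_{k}$ tend to zero. Given
$y_{k}\in U_{k}$, choose successively $x_{i}\in F_{i}$ and
$y_{i+1}\in U_{i+1}$ with $y_{i}=d(x_{i})+y_{i+1}$ for $i\ge k$. Then
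$y_{k}=d(\sum_{i\ge k}x_{i})$. Thus $d(F_{k})=U_{k}$ for all $k$. So $d$ is
an open surjection, and $I=\Lambda$. As $\Lambda$ itself is a possible
choice of $I$, both assertions are proved.
\end{proof}

\section{Locally Finitely Generated Modules}\label{lfg}

\begin{defn}
An $A$-module $M$ is \emph{locally finitely generated} if each cyclic
submodule $Ax$ is finitely generated over $R$. It is \emph{reduced} if it
has no non-zero divisible subgroup.
\end{defn}

\begin{thm}\label{main}
Let $E$ be admissible, with $E_{*}E$ projective over $E_{*}$. The following
conditions on an $E^{*}E$-module $M$ are equivalent.
\begin{enumerate}
\item $M$ is discrete.
\item $M$ is locally finitely generated.
\item Every cyclic submodule of $M$ is reduced and has cardinality less than
$\cont$.
\end{enumerate}
\end{thm}

We first need a substitute for Theorem~\ref{generation} in the finite type
case.

\begin{prop}\label{divisible}
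Suppose that $E$ is of finite type. If $U\subseteq A$ is an open left ideal
and $I$ is a dense submodule of $U$, then $U/I$ is divisible.
\end{prop}

\begin{proof}
Let $p$ be a prime which is not invertible in $R$. Then $\mu_{p}$ is finite
and $U$ is moderate, so there are only finitely many non-zero continuous
maps from $U$ to simple modules at $p$. None of them vanishes on $I$. Hence
there is $f:F\to I$, with $F$ finitely generated and free, such that none
vanishes on $f(F)$. For $A_{k}\subseteq U$, the finitely generated discrete
module $U/(f(F)+pU+A_{k})$ has no simple quotient, and so is zero.

Given $y\in U$, choose $x_{k}\in F$ with $y-f(x_{k})\in pU+A_{k}$. Each
$F/(pF+F_{l})$ is finite in each degree. So, after passing to a subsequence
and changing its terms by elements of $pF$, we may assume that the $x_{k}$
converge to some $x$. Then $y-f(x)$ lies in the closure of $pU$. But $pU$ is
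closed: the groups $A/A_{k}$ are torsion-free, so a sequence $z_{k}$ in $U$
converges whenever $pz_{k}$ does. Therefore $U=I+pU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw in Section~\ref{discrete} that (1) implies (2), so cyclic discrete
modules are countable. The maximal divisible subgroup of such a module is a
finitely generated submodule with no simple quotient, and so is zero. Thus
(1) also implies (3).

Assume (2) or (3), and write a cyclic submodule of $M$ as $A/I$. Then $I$
has small index, so its closure $U$ is open by Lemma~\ref{closure}. We must
show that $I=U$. If $E$ is not of finite type, this follows from
Theorem~\ref{generation}. If $E$ is of finite type, then $U/I$ is divisible
by Proposition~\ref{divisible}, so it is enough that $A/I$ be reduced. This
is part of (3). Under (2) it holds because $A/I$ is finitely generated in
each degree over $\Z_{E}$, and $\Z_{E}\ne\Q$.
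\end{proof}

\begin{remark}
If $R$ has a unit of degree $2$, then $M\mapsto M_{0}$ is an equivalence
from evenly graded $E^{*}E$-modules to $E^{0}E$-modules, and it respects all
three conditions. So Theorem~\ref{main} holds for the ring of degree zero
operations. For $E=K_{(p)}$ with $p$ odd, the equivalence of (1) and (2) is
\cite[Theorem~3.2]{CCW}.
\end{remark}

In the next two results we do not assume that $\Gamma$ is projective. The
first is a form of a standard criterion; compare \cite[\S19]{BW}.

\begin{lemma}\label{criterion}
The $R$-module $\Gamma$ is projective if and only if each element of each
finitely generated comodule lies in a smallest subcomodule.
\end{lemma}

\begin{proof}
If $\Gamma$ is projective, $Ax$ is the smallest subcomodule containing $x$.

For the converse, write $\Gamma$ as a directed colimit of comodules $C_{i}$
which are finitely generated and projective over $R$ \cite[\S1.4]{Hovey},
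and let $V_{i}=\Hom_{R}(C_{i},R)$. For a comodule $M$, the group
$\varinjlim\Hom(V_{i},M)$ consists of the degree zero primitives in
$\Gamma\otimes_{R}M$, and so is naturally isomorphic to $M_{0}$. By
naturality, the isomorphism is evaluation on a compatible family
$x_{i}\in V_{i}$.

Let $W$ be the smallest subcomodule of $V_{i}$ containing $x_{i}$. The image
of each transition map $V_{j}\to V_{i}$ contains $W$. On the other hand,
some map $V_{j}\to W$ sends $x_{j}$ to $x_{i}$, and it agrees with the
transition map after increasing $j$. So the images are eventually equal to
$W$. The system $(V_{i})$ therefore satisfies the Mittag-Leffler condition,
which means that the flat module $\Gamma$ is a Mittag-Leffler module. Being
countably generated, it is projective \cite[II.2.1--2.2]{RG}.
\end{proof}

\begin{cor}\label{iff}
Let $E$ be admissible. The natural functor from $E_{*}E$-comodules to
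$E^{*}E$-modules is an equivalence onto the full subcategory of locally
finitely generated modules if and only if $E_{*}E$ is projective over
$E_{*}$.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{main}. Conversely, suppose that the functor is
such an equivalence, and let $x$ lie in a comodule $V$. Then $Ax$ is locally
finitely generated, so it is a comodule, and its inclusion in $V$ is a
comodule map. It is the smallest subcomodule containing $x$, so
Lemma~\ref{criterion} applies.
\end{proof}

\begin{ex}
The assumption of finite height cannot be omitted. Let $R=BP_{*}[u^{\pm1}]$
with $|u|=2$, so that $E=\bigvee_{j\in\Z}\Sigma^{2j}BP$ and $\Gamma$ is
free. The quotient $V=R/(p,v_{1},v_{2},\dots)=\Fp[u^{\pm1}]$ is a comodule.
Let $M$ be the degreewise ultraproduct of the modules $\Sigma^{2j}V$ over a
non-principal ultrafilter on $\Z$. Then $M$ is an $A$-module which is cyclic
over $R$. The projections of $E$ onto the summands with $|j|>k$ tend to zero
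in $A$, but each acts as the identity on $M$. So $M$ is not discrete.
\end{ex}

\section{Extensions and Free Resolutions}\label{ext}

We now show that the theories of finite type, such as $K$-theory, are the
only ones for which the word `reduced' is needed in Theorem~\ref{main}.

\begin{thm}\label{dichotomy}
Let $E$ be admissible, with $E_{*}E$ projective over $E_{*}$. The following
are equivalent, and they hold if $n(p)\ge2$ for some $p$.
\begin{enumerate}
\item $E$ is not of finite type.
\item Every $A$-module of cardinality less than $\cont$ is discrete.
\item Every open left ideal of $A$ is finitely generated.
\item Every extension of one discrete $A$-module by another is discrete.
\end{enumerate}
If the heights $n(p)$ are bounded, they are also equivalent to:
\begin{enumerate}
\item[(5)] The natural map $\Ext^{s}_{\Gamma}(M,M')\to\Ext^{s}_{A}(M,M')$ is
an isomorphism for all comodules $M,M'$ and all $s\ge0$.
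\end{enumerate}
\end{thm}

We prepare for the proof with one result for each side of the dichotomy.
That discrete modules need not be closed under extensions was observed in
\cite[\S2]{HW}. We need a countable example for every theory of finite type.

\begin{prop}\label{counter}
If $E$ is of finite type, there are an open left ideal $U$ and an exact
sequence of $A$-modules
$$
0\to R\otimes\Q\to M\to A/U\to0
$$
in which $M$ is not discrete.
\end{prop}

\begin{proof}
Fix $p$ with $n(p)=1$. The $p$-adic completion of $R$ is $R\otimes\Z_{p}$.
Let $U$ be the annihilator of $R_{0}$ in the comodule $R$. It is open, since
$R_{0}$ is finitely generated over $\Z_{E}$.

For $k\ge1$, the element $w_{k}=v_{1}^{p^{k}}$ is a unit in $R\otimes\Z_{p}$
and is primitive modulo $p^{k+1}$. So multiplication by $w_{k}$ is an
$A$-linear automorphism of $R/p^{k+1}$. In particular $p^{k+1}$ divides
$aw_{k}$ for $a\in U$, and we may define
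$$
\phi_{k}:U\to R\otimes\Z_{p},\qquad
\phi_{k}(a)=p^{-k-1}w_{k}^{-1}\cdot(aw_{k}).
$$
Modulo $p^{k+1}$ this map is continuous and $A$-linear.

We claim that $\phi_{k}$ is non-zero modulo $p^{2}$. The stable Adams
operation $\Psi^{1+p}$ is given by an $R$-linear map $\Gamma\to R_{(p)}$,
and acts on $R_{2i}$ as $(1+p)^{i}$. Truncate the sum
$\sum\langle\Psi^{1+p}-1,\gamma_{i}\rangle e_{i}$ and clear denominators.
This gives $a\in A$ acting on $R_{0}$ and on $w_{k}$ as
$\ell(\Psi^{1+p}-1)$, with $\ell$ prime to $p$. Then $a\in U$, and
$$
\phi_{k}(a)=\ell\,\frac{(1+p)^{(p-1)p^{k}}-1}{p^{k+1}}
$$
has $p$-adic valuation $0$ if $p$ is odd and $1$ if $p=2$.

The group $\Homc(U,R/p)$ is finite by \eqref{top}, and hence so is each
$\Homc(U,R/p^{j})$. Therefore a subsequence of the $\phi_{k}$ converges to a
non-zero $A$-linear map $U\to R\otimes\Z_{p}$. Composing with
$1\otimes\lambda$ for a suitable additive map $\lambda:\Z_{p}\to\Q$ gives a
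non-zero $A$-linear map $\phi:U\to R\otimes\Q$.

Let $M$ be the pushout of $\phi$ and the inclusion $U\subseteq A$. The
comodule $R\otimes\Q$ is injective, since rationalisation is exact and the
category of rational comodules is semisimple. So if $M$ were discrete,
$\phi$ would extend to a map $a\mapsto ar$ on $A$, with
$r\in R_{0}\otimes\Q$. But such a map vanishes on $U$.
\end{proof}

\begin{prop}\label{resolution}
Suppose that $E$ is not of finite type and that its heights are bounded.
Every finitely generated discrete module $V$ has a resolution by finitely
generated free $A$-modules, and $\Ext^{s}_{A}(V,Q)=0$ for all $s>0$ and all
injective objects $Q$ of $\D$.
\end{prop}

\begin{proof}
Starting from $\Lambda^{0}=V$, we construct exact sequences
$$
0\to\Lambda^{s+1}\to F^{s}\to\Lambda^{s}\to0
$$
of moderate complete modules, in which $F^{s}$ is finitely generated and
free and the surjection is open. Given $\Lambda^{s}$,
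Theorem~\ref{generation} provides the surjection, and we need only check
that its kernel is moderate. Each functor $\Homc(F^{i},-)$ is exact, so
dimension shifting gives
$\Extc^{1}(\Lambda^{s},S)\cong\Ext^{s+1}_{\Gamma}(V,S)$. The dimension of
this group is bounded independently of $S$, by Lemma~\ref{structure}(4).
Hence $\Lambda^{s+1}$ is moderate by \eqref{top}.

Every homomorphism $F^{s}\to Q$ is continuous. So \eqref{homexact} shows
that the complex $\Hom(F^{\bullet},Q)$ is exact in positive degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
If some $n(p)\ge2$, then (1) holds by Remark~\ref{infinite}.

Assume (1). By Lemma~\ref{closure} and Theorem~\ref{generation}, every left
ideal of small index is open, and every open left ideal is finitely
generated. This gives (2) and (3).

Assume (3), and let $x$ lie in a module $M$ such that $M'\subseteq M$ and
$M/M'$ are discrete. The annihilator $U$ of $x+M'$ is open, so
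$Ux\subseteq M'$ and $Ax/Ux$ are finitely generated discrete modules. Thus
$Ax$ is finitely generated over $R$, and Theorem~\ref{main} gives (4).

By Proposition~\ref{counter}, each of (2) and (4) implies (1). The case
$s=1$ of (5) implies (4).

Finally assume (1), with bounded heights. Any discrete module $M$ is the
union of a continuous well-ordered chain with cyclic discrete quotients. The
class of modules $M$ with $\Ext^{s}_{A}(M,Q)=0$, for fixed $Q$ and $s>0$, is
closed under such transfinite extensions, by the lemma of Auslander and
Eklof \cite{Eklof}. So Proposition~\ref{resolution} shows that the
injectives of $\D$ are acyclic for the functor $\Hom(M,-)$ on all
$A$-modules. An injective resolution of $M'$ in $\D$ therefore computes both
sides of (5).
\end{proof}

\section{Appendix: The Standard Examples}

\begin{thm}
The following theories are admissible, have bounded heights and have
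projective cooperations:
\begin{enumerate}
\item complex $K$-theory and its non-rational localisations;
\item $E(n)$ and $v_{n}^{-1}BP$, for every prime $p$ and every $n\ge1$;
\item elliptic cohomology, with $R=\Z[1/6][c_{4},c_{6},\Delta^{-1}]$.
\end{enumerate}
Thus Theorem~\ref{main} applies to all of them. The five conditions of
Theorem~\ref{dichotomy} fail in case \textup{(1)} and for $E(1)$, and hold
in all the other cases.
\end{thm}

Only projectivity needs comment. In case (1) it is the theorem of Adams and
Clarke \cite{AC}. Case (2) follows formally from known results, and we claim
no novelty for it.

\begin{proof}[Proof in case \textup{(2)}]
Baker \cite{Baker} proved that the theory whose coefficient ring $R'$ is the
localisation of $E(n)_{*}$ at $I_{n}$ has free cooperations. The functor
$V\mapsto R'\otimes V$ is an equivalence of comodule categories
\cite[Theorem~C]{HS}. For finitely generated $V$ the map $V\to R'\otimes V$
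is injective, as a Landweber filtration shows. Applying this to $V/W$, we
see that $x\in V$ lies in a subcomodule $W$ if and only if $1\otimes x$ lies
in $R'\otimes W$. So the condition of Lemma~\ref{criterion} passes from $R'$
to $E(n)_{*}$.

A comodule for $v_{n}^{-1}BP$ has the form $v_{n}^{-1}V$ for a
$BP_{*}BP$-comodule $V$, and each of its elements is a unit multiple of the
image of some $x\in V$. The preimage in $V$ of a subcomodule is a
subcomodule \cite{HS}. As $BP_{*}BP$ is free, $x$ lies in a smallest
subcomodule $W$ of $V$, and $v_{n}^{-1}W$ is the smallest subcomodule
containing its image.
\end{proof}

\begin{proof}[Proof in case \textup{(3)}]
Here $n(p)=2$ for $p\ge5$. Let $x$ lie in a finitely generated comodule. We
may assume that the comodule is evenly graded and that $x$ has degree zero.
Let $\mathcal{W}$ be the set of subcomodules containing $x$. It is closed
under finite intersections, so it suffices to find a minimal member. Choose
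$W\in\mathcal{W}$ of least rank. Then
$W\otimes\Q\cong\bigoplus_{i}\Sigma^{d_{i}}R\otimes\Q$, and by minimality
the coordinates $x_{i}\in R\otimes\Q$ of $x$ are linearly independent
over $\Q$.

Let $p$ be large. Then this splitting is defined over $\Z_{(p)}$, the
$x_{i}$ are independent modulo $p$, and the $d_{i}$ differ by less than
$|v_{2}|$. So a non-zero map from $W$ to a suspension of $R/(p,v_{1})$ sends
$x$ to a unit times a non-trivial $\Fp$-linear combination $y$ of the
$x_{i}$. For some $b$ independent of $p$, the element $\Delta^{b}y$ is a
non-zero polynomial in $\Fp[c_{4},c_{6}]$ of degree less than $|v_{1}|$. The
Hasse invariant $v_{1}$ is prime to $\Delta$, so $y\notin(p,v_{1})$. Hence,
for $W'\subseteq W$ in $\mathcal{W}$, the torsion module $W/W'$ has no
$p$-primary part. It remains to show, for each of the finitely many other
primes $p\ge5$, that there is a minimal such $W'$ with $W/W'$ $p$-primary.

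Let $k=\overline{\mathbb{F}}_{p}$ and let $\WW$ be its ring of Witt vectors.
By the Serre--Tate theorem, the universal deformation of a supersingular
curve gives a map from $R$ to the Lubin--Tate ring
$\hat{R}=\WW[[t]][u^{\pm1}]$. The map $\WW\otimes R\to\hat{R}$ is injective,
and remains so modulo $p$. The automorphism group $\GG$ of the formal group
over $k$ acts naturally and semilinearly on $\hat{W}=\hat{R}\otimes_{R}W$.
Let $Z$ be the $\hat{R}$-span of the orbit of $x$, so that
$Z\subseteq\hat{W}'$ for every $W'\in\mathcal{W}$. We use two facts.
\begin{enumerate}
\item[(a)] If a group acts on a field $\Omega$, and
$y_{1},\dots,y_{r}\in\Omega$ are linearly independent over the fixed field,
then the vectors $(gy_{1},\dots,gy_{r})$ span $\Omega^{r}$. This is Artin's
argument on a linear relation of minimal length.
\item[(b)] No finite index subgroup of $\GG$ preserves a non-maximal prime
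ideal of $\WW[[t]]$ and acts trivially on the quotient. For it would embed
in the automorphism group of a formal group over a field, of height one or
in characteristic zero. That group is commutative, and finite index
subgroups of $\GG$ are not.
\end{enumerate}

The fixed field of $\GG$ in $k((t))$ is $k$. Otherwise, being closed, it
would have finite index, contrary to (b). By successive approximation modulo
powers of $p$, the fixed field in the fraction field of $\WW[[t]]$ is
$\WW[1/p]$. The same holds for the fraction field of $\hat{R}$, since the
centre $\Z_{p}^{\times}$ fixes $\WW[[t]]$ and rescales $u$. By (a), $Z$ has
full rank in $\hat{W}$. So the lengths of the modules $\hat{W}/\hat{W}'$
localised at the prime ideal $(p)$ are bounded. Replace $W$ by a member $W'$
for which this length is greatest. Then all the remaining $p$-primary
quotients $W/W'$ have finite length, and $x$ lies in no proper subcomodule
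of $v_{1}^{-1}W/p$ over $v_{1}^{-1}R/p$.

Let $\VV$ be the ring classifying elliptic curves in characteristic $p$
together with an isomorphism of their formal group with the multiplicative
formal group. Then $\VV[u^{\pm1}]$ is a pro-Galois extension of
$v_{1}^{-1}R/p$ with group $\Z_{p}^{\times}$, and $k\otimes\VV$ is a domain
by Igusa's theorem \cite[Theorem~4.3]{Katz}. Over this extension
$v_{1}^{-1}W/p$ becomes $T\otimes\VV[u^{\pm1}]$, where $T$ is a
finite-dimensional representation of $\Z_{p}^{\times}$ over $\Fp$, and
subrepresentations correspond to subcomodules. The smallest subspace $T'$
with $x\in T'\otimes\VV$ is a subrepresentation, because $x$ is invariant,
and so $T'=T$. Thus the coordinates $y_{i}\in\VV$ of $x$ in a basis of $T$
are linearly independent over $\Fp$.

Let $\Omega$ be a separable closure of $k((t))$, and choose an isomorphism
$\theta$ of the formal group over $\Omega$ with the multiplicative one. The
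resulting map $k\otimes\VV\to\Omega$ is injective, since its source is a
domain which is integral over the subring $k\otimes(v_{1}^{-1}R/p)_{0}$, and
this subring embeds. So the $y_{i}$ are linearly independent over $k$ in
$\Omega$. Let $\sigma$ be an automorphism of $\Omega$ extending the action
of some $g\in\GG$. The centre of $\GG$ acts transitively on the choices of
$\theta$, so after multiplying $g$ by a central element the pair
$(g,\sigma)$ preserves $\theta$. It then acts on $T\otimes\Omega$ as
$1\otimes\sigma$. The group of all such $\sigma$ has fixed field $k$, so by
(a) the image of $Z$ spans $T\otimes\Omega$.

Hence the support of $\hat{W}/Z$ in $\operatorname{Spec}\WW[[t]]$ does not
contain $(p)$. Its non-maximal members are therefore finitely many primes,
permuted by $\GG$, whose quotient rings are finite over $\WW$. By (b) there
are none. So $\hat{W}/Z$ has finite length. This bounds the lengths of the
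quotients $W/W'$, and a minimal $W'$ exists.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abuhlail} J.~Y. Abuhlail, \emph{On coreflexive coalgebras and
comodules over commutative rings}, arXiv:math/0306358.

\bibitem{Adams} J.~F. Adams, \emph{Stable homotopy and generalised
homology}, University of Chicago Press, 1974.

\bibitem{AC} J.~F. Adams and F.~W. Clarke, \emph{Stable operations on
complex $K$-theory}, Illinois J. Math. \textbf{21} (1977), 826--829.

\bibitem{Baker} A.~Baker, \emph{$I_{n}$-local Johnson--Wilson spectra and
their Hopf algebroids}, Doc. Math. \textbf{5} (2000), 351--364.

\bibitem{BW} T.~Brzezi\'nski and R.~Wisbauer, \emph{Corings and comodules},
Cambridge University Press, 2003.

\bibitem{CCW} F.~Clarke, M.~Crossley and S.~Whitehouse, \emph{The discrete
module category for the ring of $K$-theory operations}, arXiv:math/0603045.

\bibitem{Eklof} P.~C. Eklof, \emph{Homological algebra and set theory},
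Trans. Amer. Math. Soc. \textbf{227} (1977), 207--225.

\bibitem{Gaschutz} W.~Gasch\"utz, \emph{Zu einem von B.~H. und H.~Neumann
gestellten Problem}, Math. Nachr. \textbf{14} (1955), 249--252.

\bibitem{HR} R.~G. Heyneman and D.~E. Radford, \emph{Reflexivity and
coalgebras of finite type}, J. Algebra \textbf{28} (1974), 215--246.

\bibitem{HW} A.~J. Hignett and S.~Whitehouse, \emph{Discrete module
categories and operations in $K$-theory}, arXiv:1010.4668.

\bibitem{HHLS} W.~Hodges, I.~Hodkinson, D.~Lascar and S.~Shelah, \emph{The
small index property for $\omega$-stable $\omega$-categorical structures and
for the random graph}, J. London Math. Soc. \textbf{48} (1993), 204--218.

\bibitem{Hovey} M.~Hovey, \emph{Homotopy theory of comodules over a Hopf
algebroid}, Contemp. Math. \textbf{346} (2004), 261--304.

\bibitem{HS} M.~Hovey and N.~Strickland, \emph{Comodules and Landweber exact
homology theories}, Adv. Math. \textbf{192} (2005), 427--456.

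\bibitem{Katz} N.~M. Katz, \emph{$p$-adic properties of modular schemes and
modular forms}, Lecture Notes in Math. \textbf{350}, Springer, 1973,
69--190.

\bibitem{Landweber} P.~S. Landweber, \emph{Homological properties of
comodules over $MU_{*}(MU)$ and $BP_{*}(BP)$}, Amer. J. Math. \textbf{98}
(1976), 591--610.

\bibitem{Neumann} B.~H. Neumann, \emph{Groups covered by finitely many
cosets}, Publ. Math. Debrecen \textbf{3} (1954), 227--242.

\bibitem{Positselski} L.~Positselski, \emph{Homological
full-and-faithfulness of comodule inclusion and contramodule forgetful
functors}, arXiv:2301.09561.

\bibitem{Ravenel} D.~C. Ravenel, \emph{Complex cobordism and stable homotopy
groups of spheres}, second edition, AMS Chelsea, 2004.

\bibitem{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de
projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Salch} A.~Salch, \emph{Ext-groups of graded comodules},
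arXiv:2609.26465.

\end{thebibliography}

\end{document}
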